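\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\red}[1]{/\!\!/_{#1}\,}
\newcommand{\Tb}{\mathbb{T}_{\mathrm{big}}}
\newcommand{\Ts}{\mathbb{T}_{\mathrm{small}}}
\newcommand{\Ti}{\mathbb{T}_{\mathrm{int}}}
\newcommand{\lb}{\lambda_{\mathrm{big}}}
\newcommand{\greg}{\g^*_{\mathrm{reg}}}
\newcommand{\gs}{\g^*_{\textup{s-reg}}}
\newcommand{\Ms}{M_{\textup{s-reg}}}

\title{A short proof of Gelfand--Cetlin abelianization}
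\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crooks--Weitsman that identifies generic symplectic quotients by a compact connected Lie group with symplectic quotients by a Gelfand--Cetlin torus. The inclusion of one level set in the other induces a bijection of quotients. Compactness makes this bijection a homeomorphism, and non-degeneracy of the reduced forms makes it a symplectomorphism on every stratum. No product decomposition or intermediate quotient is needed. For unitary groups, the argument also applies at levels where the product decomposition of the original proof fails.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian action of a compact connected Lie group $G$ on a symplectic manifold $(M,\omega)$, with moment map $\mu:M\longrightarrow\g^*$. Each $\xi\in\g^*$ has a coadjoint stabilizer $G_\xi$, and determines a symplectic quotient
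$$M\red{\xi}G\coloneqq\mu^{-1}(\xi)/G_\xi.$$
This is a symplectic manifold when the action on $\mu^{-1}(\xi)$ is free \cite{MW}, and a stratified symplectic space in general \cite{SL}.

Crooks and Weitsman \cite{CW} proved that, for generic $\xi$, the same space is a symplectic quotient of an open subset of $M$ by a torus. The torus action comes from a \emph{Gelfand--Cetlin datum} on $\g^*$. Such data are supplied by Guillemin--Sternberg \cite{GSGC,GSThimm} for unitary and special orthogonal groups, and by Hoffman--Lane \cite{HL} for every $G$. Our aim is to simplify the proof of this theorem.

The theorem is surveyed in \cite{CGPT}, alongside the earlier approach to abelianization through symplectic implosion \cite{GJS}. Crooks--Pound \cite{CP} have recently extended it to spaces whose moment images miss the regular locus; their isomorphism is also induced by an inclusion of level sets. That extension draws on further results about principal orbit-type strata, and we compare our argument in detail only with the proof in \cite{CW}.

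\subsection{Main result}
A Gelfand--Cetlin datum $(\lb,\gs)$ provides a Hamiltonian action of a torus $\Tb=\Ts\times\Ti$ on $\Ms\coloneqq\mu^{-1}(\gs)$, with moment map $\lambda_M\coloneqq(\lb\circ\mu)\vert_{\Ms}$; see Definition \ref{Def: GC}. We prove the following statement, with the definitions of \cite{CW} unchanged.

\begin{theorem*}[Crooks--Weitsman]
Fix a compact connected Lie group $G$, a Gelfand--Cetlin datum $(\lb,\gs)$, and a Hamiltonian $G$-space $(M,\omega,\mu)$. The following hold for every $\xi\in\gs$.
\begin{itemize}
\item[\textup{(i)}] The $G_\xi$-action on $\mu^{-1}(\xi)$ is free precisely when the $\Tb$-action on $\lambda_M^{-1}(\lb(\xi))$ is free. The map in \textup{(ii)} is then a symplectomorphism of manifolds.
\item[\textup{(ii)}] With no freeness assumption, the inclusion $\mu^{-1}(\xi)\subset\lambda_M^{-1}(\lb(\xi))$ induces a canonical isomorphism of stratified symplectic spaces
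$$\varphi:M\red{\xi}G\longrightarrow\Ms\red{\lb(\xi)}\Tb.$$
\end{itemize}
\end{theorem*}

The proof in \cite{CW} is built on a product decomposition
\begin{equation}\label{Eq: Product}
\mu^{-1}(\xi)\times\Ti\cong\lambda_M^{-1}(\lb(\xi)).
\end{equation}
One needs it to be an equivariant homeomorphism, and to restrict to a diffeomorphism on each stabilizer locus. One then divides by $\Ti$, divides again by the residual action of $\Ts$, and finally compares symplectic forms.

Of these steps, we keep only the comparison of forms. The point is that $\varphi^{-1}$ never has to be constructed. It is continuous because $\Tb$ is compact. It is smooth on strata because a map that preserves symplectic forms is an immersion, and an immersion that is a homeomorphism is a diffeomorphism. This reduces the theorem to the set-theoretic statements in Proposition \ref{Prop: Orbits}.

Those statements are not new. They correspond to \cite[Propositions 7--9]{CW}, and we reprove them together from the Guillemin--Sternberg formula for a collective Hamiltonian vector field \cite{GSCollective}. Our use of compactness is the usual one from the theory of slices \cite[Chapters I and II]{Bredon}. Our contribution is the shorter passage from these facts to the theorem.

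\subsection{Organization}
Section \ref{Sec: Background} fixes conventions. Section \ref{Sec: GC} recalls Gelfand--Cetlin data and determines how torus orbits meet $\mu^{-1}(\xi)$. The theorem is deduced in Section \ref{Sec: Proof}. Section \ref{Sec: Unitary}, which is not needed for the theorem, applies the same argument at levels where \eqref{Eq: Product} is false.

\section{Background and conventions}\label{Sec: Background}
This section contains only what is needed to make sense of the theorem.

\subsection{Lie theory}
The torus $\U(1)^k$ is given the Lie algebra $\R^k\cong(\R^k)^*$, with $\exp(v)=(e^{iv_1},\ldots,e^{iv_k})$. Write $\ell$ for the rank of $G$. A point $\xi\in\g^*$ is \emph{regular} if $G_\xi$ is a maximal torus, and $\greg$ denotes the set of regular points. For such a point, $\g_\xi$ is the Lie algebra of $G_\xi$ and
$$\Lambda_{\g_\xi}\coloneqq\tfrac{1}{2\pi}\ker(\exp:\g_\xi\longrightarrow G_\xi).$$
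Differentials of functions on $\g^*$ are viewed as elements of $\g$.

\subsection{Hamiltonian geometry}
An action of $G$ on a manifold $P$ assigns to $\eta\in\g$ the vector field $\eta_P$ whose time-$r$ flow is the action of $\exp(-r\eta)$. If the action preserves a Poisson structure, a \emph{moment map} is a smooth equivariant map $\mu:P\longrightarrow\g^*$ such that $\eta_P$ is the Hamiltonian vector field of $\langle\mu,\eta\rangle$ for every $\eta$. We speak of a \emph{Hamiltonian $G$-space} when $P$ is symplectic. The space $\g^*$ carries its Lie--Poisson structure, for which the identity is a moment map for the coadjoint action.

\subsection{Stratified symplectic spaces}
Take a Hamiltonian $G$-space $(M,\omega,\mu)$ and a point $\xi\in\greg$, and put $Z\coloneqq\mu^{-1}(\xi)$. The stabilizer $G_m$ of $m\in Z$ lies in the torus $G_\xi$, and is therefore constant along $G_\xi\cdot m$. Set
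$$\Stab(Z)\coloneqq\{G_m:m\in Z\}\quad\text{and}\quad Z_H\coloneqq\{m\in Z:G_m=H\}.$$
The \emph{strata} of $M\red{\xi}G$ are the subsets $Z_H/G_\xi$ for $H\in\Stab(Z)$. Their quotient and subspace topologies agree, since orbit maps are open.

The symplectic structures on the strata are defined by the following consequence of \cite[Theorem 2.1]{SL}, as in \cite[Section 5.1]{CW}. Each $Z_H$ is an embedded submanifold of $M$, and $Z_H/G_\xi$ has a unique smooth structure making the orbit map $\pi:Z_H\longrightarrow Z_H/G_\xi$ a submersion. There is a unique symplectic form $\alpha$ on $Z_H/G_\xi$ with $\pi^*\alpha=\omega\vert_{Z_H}$. Components of these manifolds may have different dimensions. For a free action, one recovers the Marsden--Weinstein quotient.

All of this applies to a Hamiltonian torus action at any level, since every level is then a regular point in the above sense.

\begin{definition}[{\cite[Definition 13]{CW}}]\label{Def: Iso}
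Consider two quotients of this kind, with level sets $Z$ and $Y$. An \emph{isomorphism of stratified symplectic spaces} between them is a homeomorphism $\varphi$ of the quotients together with a bijection $\phi:\Stab(Z)\longrightarrow\Stab(Y)$, such that $\varphi$ maps the stratum indexed by each $H$ symplectomorphically onto the stratum indexed by $\phi(H)$.
\end{definition}

\section{Gelfand--Cetlin data}\label{Sec: GC}
We recall the definition in \ref{Sub: Definition}, and extract all that we need from it in \ref{Sub: Orbits}.

\subsection{Definition}\label{Sub: Definition}
Put $b\coloneqq\frac12(\dim\g+\ell)$, and consider the tori
$$\Ts\coloneqq\U(1)^{\ell},\qquad\Ti\coloneqq\U(1)^{b-\ell},\qquad\Tb\coloneqq\Ts\times\Ti.$$
The Lie algebra of $\Ts$ is then $\R^\ell=\R^\ell\times\{0\}\subset\R^b$.

\begin{definition}[{\cite[Definition 1]{CW}}]\label{Def: GC}
A continuous map $\lb=(\lambda_1,\ldots,\lambda_b):\g^*\longrightarrow\R^b$ and a dense open set $\gs\subset\g^*$ form a \emph{Gelfand--Cetlin datum} if:
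\begin{itemize}
\item[(i)] the first $\ell$ components of $\lb$ are $G$-invariant, and their restrictions to $\greg$ are smooth;
\item[(ii)] their differentials at each $\xi\in\greg$ form a $\mathbb{Z}$-basis of $\Lambda_{\g_\xi}$;
\item[(iii)] every point of $\gs$ is regular;
\item[(iv)] the restriction of $\lb$ to $\gs$ is a smooth submersion, and a moment map for an action of $\Tb$ on the Poisson manifold $\gs$;
\item[(v)] the action of $\Ti$ makes this restriction a principal bundle over its image;
\item[(vi)] for every Hamiltonian $G$-space $(M,\omega,\mu)$, the restriction $\lambda_M$ of $\lb\circ\mu$ to $\Ms=\mu^{-1}(\gs)$ is a moment map for an action of $\Tb$ on $\Ms$.
\end{itemize}
\end{definition}

\subsection{Torus orbits and level sets}\label{Sub: Orbits}
Fix a Gelfand--Cetlin datum, a Hamiltonian $G$-space $(M,\omega,\mu)$, and a point $\xi\in\gs$. Abbreviate
$$T\coloneqq\Tb,\qquad S\coloneqq\Ts,\qquad Z\coloneqq\mu^{-1}(\xi),\qquad Y\coloneqq\lambda_M^{-1}(\lb(\xi)),$$
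so that $Z$ is a closed subset of $Y$. For $v\in\R^b$, write $\lambda^v\coloneqq\sum_jv_j\lambda_j$. By Definition \ref{Def: GC}(ii), the map $v\mapsto\dd_\xi\lambda^v$ is a linear isomorphism $\R^\ell\longrightarrow\g_\xi$ that matches the kernels of the two exponential maps. It therefore induces a group isomorphism
$$\rho:S\longrightarrow G_\xi,\qquad\exp(v)\mapsto\exp(\dd_\xi\lambda^v).$$

\begin{proposition}\label{Prop: Orbits}
The action of $T$ on $Y$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] If $m\in Z$ and $s\in S$, then $s\cdot m=\rho(s)\cdot m$.
\item[\textup{(b)}] If $m\in Z$, $t\in T$, and $t\cdot m\in Z$, then $t\in S$.
\item[\textup{(c)}] Every $T$-orbit in $Y$ meets $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $v\in\R^b$ and $m\in\Ms$, put $\eta\coloneqq\dd_{\mu(m)}\lambda^v\in\g$. The functions $\lambda^v$ and $\langle\cdot,\eta\rangle$ have the same differential at $\mu(m)$, so their pullbacks along $\mu$ have the same differential at $m$. Passing to Hamiltonian vector fields and using Definition \ref{Def: GC}(iv) and (vi), we obtain
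\begin{equation}\label{Eq: Collective}
v_{\gs}(\mu(m))=\eta_{\g^*}(\mu(m))\quad\text{and}\quad v_{\Ms}(m)=\eta_M(m).
\end{equation}

Take $v\in\R^\ell$ and $\eta=\dd_\xi\lambda^v\in\g_\xi$. An integral curve of $\eta_M$ starting at $m\in Z$ stays in $Z$, so by \eqref{Eq: Collective} it is also an integral curve of $v_{\Ms}$. Hence $\exp(v)\cdot m=\exp(\eta)\cdot m$, which is (a).

Now let $v$ and $m$ be arbitrary again. As $\mu$ is $G$-equivariant, $\dd_m\mu$ sends $\eta_M(m)$ to $\eta_{\g^*}(\mu(m))$. By \eqref{Eq: Collective}, it sends $v_{\Ms}(m)$ to $v_{\gs}(\mu(m))$. Thus $\mu:\Ms\longrightarrow\gs$ is $T$-equivariant. We have $Y=\mu^{-1}(F)$, where $F$ is the fiber of $\lb\vert_{\gs}$ through $\xi$, and $\Ti$ acts freely and transitively on $F$ by Definition \ref{Def: GC}(v). Transitivity gives (c). For (b), write $t=us$ with $u\in\Ti$ and $s\in S$. Since $s\cdot m\in Z$ by (a), we get $\xi=\mu(us\cdot m)=u\cdot\xi$, and freeness gives $u=e$.
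\end{proof}

\section{The abelianization theorem}\label{Sec: Proof}
We keep the notation of \ref{Sub: Orbits}, in which the theorem from the introduction reads as follows.

\begin{theorem}\label{Thm: Main}
The inclusion $Z\subset Y$ induces an isomorphism $\varphi:Z/G_\xi\longrightarrow Y/T$ of stratified symplectic spaces. Moreover, $G_\xi$ acts freely on $Z$ if and only if $T$ acts freely on $Y$, in which case $\varphi$ is a symplectomorphism of manifolds.
\end{theorem}

\begin{proof}
Parts (a) and (b) of Proposition \ref{Prop: Orbits}, together with the surjectivity of $\rho$, give
\begin{equation}\label{Eq: Orbits and stabilizers}
(T\cdot m)\cap Z=G_\xi\cdot m\quad\text{and}\quad T_m=\rho^{-1}(G_m)\qquad\text{for all }m\in Z.
\end{equation}
By the first identity and part (c), the continuous map $Z\hookrightarrow Y\longrightarrow Y/T$ is onto and its fibers are the $G_\xi$-orbits. It is also closed, because $Z$ is closed in $Y$ and the orbit map of a compact group is closed. It therefore descends to a homeomorphism $\varphi:Z/G_\xi\longrightarrow Y/T$.

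Stabilizers are constant along $T$-orbits, and each orbit in $Y$ meets $Z$. The second identity thus shows that $\phi(H)\coloneqq\rho^{-1}(H)$ is a bijection $\Stab(Z)\longrightarrow\Stab(Y)$, and that $\varphi$ restricts to homeomorphisms
$$\varphi_H:Z_H/G_\xi\longrightarrow Y_{\phi(H)}/T.$$

Let $\alpha,\beta$ be the symplectic forms on these two strata, and $\pi,\theta$ the orbit maps onto them. Both $Z_H\subset Y_{\phi(H)}$ are embedded in $M$, so $\varphi_H\circ\pi=\theta\vert_{Z_H}$ is smooth. As $\pi$ is a surjective submersion, $\varphi_H$ is smooth, and
$$\pi^*\varphi_H^*\beta=(\theta^*\beta)\vert_{Z_H}=\omega\vert_{Z_H}=\pi^*\alpha$$
implies that $\varphi_H^*\beta=\alpha$. Since $\alpha$ is non-degenerate, $\varphi_H$ is an immersion. In suitable local coordinates it is therefore a linear inclusion $\R^k\hookrightarrow\R^{k'}$, and $k=k'$ because $\varphi_H$ is an open map. Hence $\varphi_H$ is a bijective local diffeomorphism, and so a symplectomorphism. The pair $(\varphi,\phi)$ satisfies Definition \ref{Def: Iso}.

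Finally, $\rho$ is an isomorphism, so $\phi(H)$ is trivial exactly when $H$ is. One action is therefore free exactly when the other is, and then $\varphi=\varphi_{\{e\}}$.
\end{proof}

\begin{remark}\label{Rem: Used}
Apart from its last paragraph, this proof applies whenever $\xi$ is regular, a torus $T$ acts in a Hamiltonian fashion on an open subset of $M$, and a level set $Y$ of its moment map contains $Z$. It requires only that (a)--(c) hold for some subset $S\subset T$ and some surjective map of sets $\rho:S\longrightarrow G_\xi$.
\end{remark}

\section{Generalization to further levels for unitary groups}\label{Sec: Unitary}
We close by using Remark \ref{Rem: Used} in a situation where \eqref{Eq: Product} is unavailable.

Take $G=\U(n)$, and identify $\g^*$ with the Hermitian matrices through $\langle\zeta,\eta\rangle=-i\operatorname{tr}(\eta\zeta)$. For $0\leq j<n$, let $\zeta_j$ be the lower right block of $\zeta$ of size $n-j$, and embed $\U(n-j)$ in $G$ as the same block. Let $\lambda(\zeta)$ list the eigenvalues of each $\zeta_j$ in decreasing order. Denote by $\mathcal{U}\subset\greg$ the open set on which every $\zeta_j$ has simple spectrum. Consecutive blocks are allowed to share eigenvalues.

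Guillemin and Sternberg \cite{GSGC} show that $\lambda\circ\mu$ is a moment map for an action of $T=T_0\times\cdots\times T_{n-1}$ on $\mu^{-1}(\mathcal{U})$, where $T_j\subset\U(n-j)$ is the diagonal torus. An element $t_j\in T_j$ acts by
$$t_j\cdot m=(ht_jh^{-1})\cdot m,$$
where the right side is the $G$-action, and $h\in\U(n-j)$ makes $h^{-1}\mu(m)_jh$ diagonal with decreasing entries. If $\xi\in\mathcal{U}$ is diagonal, then all of $T$ preserves $\mu^{-1}(\xi)$. In that case the action map does not give a decomposition \eqref{Eq: Product}, provided that $n\geq2$ and $\mu^{-1}(\xi)\neq\emptyset$.

\begin{theorem}
For every Hamiltonian $\U(n)$-space $M$ and every $\xi\in\mathcal{U}$, the inclusion of level sets induces an isomorphism $M\red{\xi}\U(n)\cong\mu^{-1}(\mathcal{U})\red{\lambda(\xi)}T$ of stratified symplectic spaces.
\end{theorem}

\begin{proof}
Write $Z\subset Y$ for the two level sets. Let $A_j$ be the centralizer of $\xi_j$ in $\U(n-j)$. On points with $\mu(m)_j=\xi_j$, the torus $T_j$ acts through a fixed isomorphism $\rho_j:T_j\longrightarrow A_j$. This action preserves the condition $\mu(m)_j=\xi_j$, which implies the same condition for all smaller blocks. Applying $t_0,\ldots,t_{n-1}$ in that order, we find that
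$$t\cdot m=\gamma(t)\cdot m\quad\text{for all }m\in Z,\qquad\text{where }\gamma(t)\coloneqq\rho_{n-1}(t_{n-1})\cdots\rho_0(t_0).$$
Thus (a) and (b) hold for $S\coloneqq\gamma^{-1}(G_\xi)$ and $\rho\coloneqq\gamma\vert_S$. The map $\rho$ is onto because $A_0=G_\xi$.

For (c), we use the classical fact that $\lambda(\zeta)=\lambda(\xi)$ implies $\zeta\in A_{n-1}\cdots A_1\cdot\xi$ (cf.\ \cite[Section 5]{GSGC}), and recall its proof. It is trivial for $n=1$. By induction, some $g\in A_{n-1}\cdots A_2$ satisfies $(g^{-1}\cdot\zeta)_1=\xi_1$. In an orthonormal eigenbasis of $\xi_1$, both $g^{-1}\cdot\zeta$ and $\xi$ have the form
$$B=\begin{bmatrix}a&w^*\\ w&D\end{bmatrix},\qquad\text{for which}\qquad\frac{\det(x-B)}{\det(x-D)}=x-a-\sum_k\frac{|w_k|^2}{x-d_k},$$
with the same diagonal matrix $D$ of distinct entries $d_k$. The spectrum of $B$ thus determines $a$ and each $|w_k|$. Since $A_1$ rotates the $w_k$ independently, $g^{-1}\cdot\zeta\in A_1\cdot\xi$, as required.

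Given $y\in Y$, we may therefore choose $t\in T$ with $\mu(y)=\gamma(t)\cdot\xi$. Then $m\coloneqq\gamma(t)^{-1}\cdot y$ lies in $Z$ and $y=t\cdot m$. This proves (c), and Remark \ref{Rem: Used} applies.
\end{proof}

\end{document}
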